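\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\widehat{\mathbf U}}
\newcommand{\F}{\mathscr F}
\newcommand{\D}{\mathscr D}
\newcommand{\M}{\mathfrak M}
\newcommand{\cL}{\mathcal L}
\newcommand{\bos}{\mathbf s}
\newcommand{\bom}{{\boldsymbol\omega}}
\newcommand{\op}{{\rm op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Extensions between Weyl modules]{On extensions between Weyl modules for simply laced quantum affine algebras}
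\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a quantum loop algebra of type $A$, $D$ or $E$, we determine the extension groups in every degree between two tensor products of fundamental modules, with the factors taken in any order. They are the weight graded pieces of the compactly supported cohomology of an explicit variety of acyclic complexes of quiver representations. The result covers Weyl modules, their duals and all mixed Weyl modules. We deduce that a non-zero extension of any degree between such modules forces a non-zero homomorphism, and we obtain closed formulae in a family of cases. We also express the extension groups between arbitrary irreducible modules as Tor groups over a noetherian convolution algebra.
\end{abstract}

\maketitle

\section*{Introduction}

The Weyl modules of \cite{CP01} are the counterparts of the Verma modules among the finite-dimensional representations of a quantum affine algebra. A Weyl module is a tensor product of fundamental modules taken in a particular order, and the products taken in other orders are called mixed Weyl modules. The character of such a product does not depend on the order, but its submodules and extensions do.

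Brito and Chari \cite{BC25} proved in type $A$ that the space of maps between two Weyl modules has dimension at most one, and they determined when it is non-zero. They also found an irreducible submodule and an irreducible quotient of each mixed Weyl module, and gave a sufficient condition for $\Ext^1$ to vanish. Their paper leaves open the other types, the maps between mixed Weyl modules, and the computation of extension groups. The second of these problems is hard already for $\mathfrak{sl}_2$. There it was posed by Stroppel and studied by Grigorev and Mukhin \cite{GM25}, who obtained a criterion for non-vanishing, and upper and lower bounds for the dimension.

In category $\mathcal O$ the extensions between two Verma modules are given by the compactly supported cohomology of an open Richardson variety; see for instance \cite{RSW14}. We prove an analogous theorem for all mixed Weyl modules in types $A$, $D$ and $E$. The fundamental modules are indexed by the indecomposable objects of the derived category of a Dynkin quiver. To a sequence of such objects we attach the variety of all ways of assembling them, in the given order, into an acyclic complex. The cohomology of this variety is the total extension group from the trivial module to the corresponding tensor product, and a class of degree $j$ and weight $j-k$ contributes to $\Ext^k$. Taking duals gives the extensions between any two mixed Weyl modules. The case $k=0$ answers Stroppel's question by a cohomological formula.

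The proof rests on Nakajima's homomorphism \cite{Na01a} from the quantum loop algebra to a convolution algebra. This map is in general neither injective nor surjective, so the two algebras need not have the same extension groups. Fujita \cite{Fu17} showed that it gives an equivalence on the blocks of the subcategory $\mathscr C_Q$ of \cite{HL15}, but that subcategory is not closed under duals. We proceed in two steps. We first choose a graded quiver variety all of whose strata have pure equivariant cohomology, although they need not be orbits. We then show that, for this choice, extensions with the \emph{trivial} module can be computed over the convolution algebra. Since the category is rigid, this is all that is needed.

Several of the ingredients come from earlier work. Section \ref{orthpf} adapts to finite-dimensional modules the affine cellular structure of \cite{BN04,Na15}; see also \cite{Fu17}. Our description of the quiver variety is deduced from the results of Keller and Scherotzke \cite{KS16}, and related descriptions by periodic complexes appear in \cite{LW19,SS15}. Section \ref{tensorpf} is a variant of the realization of tensor products by attracting sets in \cite{Na01b,FH24}; these sets are described by filtered modules in \cite{Ca26}. The use of weights to control the homological algebra of a convolution algebra follows Kato \cite{Ka17}, who treats actions with finitely many orbits.

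In the last section we evaluate the formula in some cases, including all pairs of Weyl modules for $\mathfrak{sl}_2$. We do not claim a closed expression for the Betti numbers in general. We also do not treat the non-simply laced types, where one consequence of our theorem is false.

\section{Main Results}
In this section we fix notation, define the varieties $X(\bos)$ and state our theorems.

\subsection{}
Let $q\in\C^\times$ be a complex number which is not a root of unity. Cohomology is taken with complex coefficients, $H_c^j$ is cohomology with compact support and $H_j$ is Borel--Moore homology. We write $\gr_n$ for the $n$-th graded piece of Deligne's weight filtration. Recall that $\gr_nH^j_c=0$ if $n>j$.

\subsection{The algebra $\U$ and the category $\F$}
Let $\mathfrak g$ be a simple Lie algebra of type $A$, $D$ or $E$ with set of nodes $I$. Its quantum loop algebra $\U$ is a finitely generated Hopf algebra, and we use the Drinfeld generators $x^\pm_{i,n}$, $\phi^\pm_{i,n}$, $k_i^{\pm1}$. Choose $\epsilon_i\in\{0,1\}$ with different values on adjacent nodes and set $\widehat I=\{(i,p)\in I\times\Z: p-\epsilon_i\in2\Z\}$.

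Let $\mathcal P^+$ be the free abelian monoid, with identity $\mathbf 1$, on the fundamental $\ell$--weights $\bom_{i,p}$, $(i,p)\in\widehat I$, where $\bom_{i,p}$ has node $i$ and spectral parameter $q^p$. For $\bom\in\mathcal P^+$ let $V(\bom)$ be the irreducible module and $W(\bom)$ the Weyl module with $\ell$--highest weight $\bom$. The finite-dimensional modules of type 1 whose composition factors are among the $V(\bom)$ form a rigid tensor category $\F$ \cite{HL10}. We write $\Ext^k_\F$ for its Yoneda extension groups and $\C$ for the trivial module. We denote by $V^*$ the dual for which there is a coevaluation map $\C\to V^*\otimes V$.

We use the coproduct for which the results of \cite{Ch02,CM05,VV02} read
\begin{equation}\label{weyl}
W(\bom)\cong V(\bom_{i_1,p_1})\otimes\cdots\otimes V(\bom_{i_r,p_r})\quad{\rm if}\quad \bom=\bom_{i_1,p_1}\cdots\bom_{i_r,p_r},\ \ p_1\ge\cdots\ge p_r.
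\end{equation}
Set $\deg\bom=r$ and let $W^\vee(\bom)$ be the product in the opposite order. It is the dual of a Weyl module and has simple socle $V(\bom)$.

\subsection{Sequences and mixed Weyl modules}
Let $Q$ be an orientation of the Dynkin diagram, let $S_i$, $i\in I$, be its simple representations, and let $\D$ be the bounded derived category of its representations. An indecomposable object of $\D$ is an indecomposable representation placed in a single degree. We regard it as a complex with zero differential, given by matrices with rational entries.

By \cite{Ha88} we can fix a bijection from the indecomposable objects to $\widehat I$ under which the irreducible morphisms go from $(i,p)$ to $(j,p-1)$, with $j$ adjacent to $i$, and the Auslander--Reiten translation is $(i,p)\mapsto(i,p+2)$. If $M$ corresponds to $(i,p)$ we set $\bom_M=\bom_{i,p}$, $V(M)=V(\bom_M)$ and $p(M)=p$. The description of the shift functor (see \cite{HL15}) and the Auslander--Reiten formula give
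\begin{equation}\label{happel}
V(M)^*\cong V(M[-1]),\qquad \Ext^1_\D(M',M)\ne0\implies p(M')<p(M).
\end{equation}
By a \emph{sequence} we mean a finite sequence $\bos=(M_1,\dots,M_r)$ of indecomposable objects. Set
\begin{gather*}
W(\bos)=V(M_1)\otimes\cdots\otimes V(M_r),\qquad \bom_\bos=\bom_{M_1}\cdots\bom_{M_r},\\
\bos^\op=(M_r,\dots,M_1),\qquad \bos^*=(M_r[-1],\dots,M_1[-1]),
\end{gather*}
and let $\bos\vee\bos'$ denote concatenation. The $W(\bos)$ are the mixed Weyl modules, and $W(\bos)^*\cong W(\bos^*)$.

\subsection{The variety $X(\bos)$}\label{defx}
Given a finite-dimensional graded space $D=\bigoplus_{i\in I,k\in\Z}D_i^k$, let $E(D)$ be the affine variety of complexes of representations of $Q$ with underlying space $D$. Its points are the collections of linear maps
$$d:D_i^k\to D_i^{k+1},\qquad y_\alpha:D_i^k\to D_j^k\quad(\alpha:i\to j\ {\rm in}\ Q),\qquad{\rm with}\qquad d^2=0,\ \ dy_\alpha=y_\alpha d.$$
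For a sequence $\bos$ let $D_a$ be the underlying space of $M_a$ and set $D(\bos)=D_1\oplus\cdots\oplus D_r$. Let $Y(\bos)\subset E(D(\bos))$ consist of the complexes such that, for every $a$, the subspace $D_1\oplus\cdots\oplus D_a$ is a subcomplex and the structure induced on the subquotient $D_a$ is equal to $M_a$. Thus the points of $Y(\bos)$ are block triangular with prescribed diagonal blocks. Define
$$X(\bos)=\{x\in Y(\bos): x\ \text{is acyclic}\}.$$

\noindent{\bf Examples.} We have $X(M,M[1])=\C^\times$ and $X(M[1],M)=\emptyset$. If $\bos$ consists of $n$ copies of $S_i$ followed by $n$ copies of $S_i[1]$, then $X(\bos)=GL_n(\C)$.

\subsection{Weyl modules and their duals}
The Grothendieck ring of $\F$ is the polynomial ring in the classes of the fundamental modules \cite{FR99}. Let $c(V)$ be the constant term of the class of $V$. Our first result is preparatory.

\begin{thm}\label{orth}\hfill
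\begin{enumerate}
\item[(i)] For $\bom,\bom'\in\mathcal P^+$ we have $\dim\Ext^k_\F(W(\bom),W^\vee(\bom'))=\delta_{\bom,\bom'}\binom{\deg\bom}{k}$.
\item[(ii)] For all $V,V'\in\F$ the space $\bigoplus_k\Ext^k_\F(V,V')$ is finite-dimensional, and
$$\sum_k(-1)^k\dim\Ext^k_\F(V,V')=c(V)c(V').$$
\end{enumerate}
\end{thm}

\subsection{Extensions between mixed Weyl modules}
The following is the main theorem of the paper.

\begin{thm}\label{main}
For all sequences $\bos,\bos'$ and all $k\ge0$ we have
$$\Ext^k_\F(W(\bos),W(\bos'))\ \cong\ \bigoplus_{j}\ \gr_{j-k}H^j_c\big(X(\bos^*\vee\bos')\big).$$
In particular $\bigoplus_k\Ext^k_\F(W(\bos),W(\bos'))\cong\bigoplus_jH^j_c(X(\bos^*\vee\bos'))$.
\end{thm}

The fundamental class of an irreducible component of dimension $n$ lies in $H_{2n}$ and has weight $-2n$, and these classes are linearly independent. We therefore obtain the next statement. For $\mathfrak{sl}_2$, a criterion for the existence of a non-zero map was given in \cite{GM25}.

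\begin{cor}
The dimension of $\Hom_{\U}(W(\bos),W(\bos'))$ is at least the number of irreducible components of $X(\bos^*\vee\bos')$. Moreover,
$$\Ext^k_\F(W(\bos),W(\bos'))\neq0\ \text{for some }k\iff X(\bos^*\vee\bos')\ne\emptyset\iff\Hom_{\U}(W(\bos),W(\bos'))\ne0.$$
\end{cor}

In type $A$ this combines with \cite[Theorem 1]{BC25} to show that $\Ext^k_\F(W(\bom),W(\bom'))$ is non-zero for some $k$ if and only if $\bom$ is an $\ell$--weight of $W(\bom')$.

\subsection{Irreducible modules}
In Section \ref{geom} we attach to $D=D(\bos)$ a graded algebra $A$, finite over a central polynomial subalgebra, such that every finite-dimensional graded $A$--module is an object of $\F$. The equivariant cohomology of the set of acyclic complexes in $E(D)$ is a right $A$--module $\Delta$. Neither $A$ nor $\Delta$ depends on $q$.

\begin{thm}\label{simple}
Let $V=V(\bom_1)\otimes\cdots\otimes V(\bom_n)$ and choose $\bos$ with $\bom_\bos=\bom_1\cdots\bom_n$. Then $V$ comes from an $A$--module which does not depend on $q$, and
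$$\Ext^k_\F(V,\C)\cong\Hom_\C(\Tor^A_k(\Delta,V),\C),\qquad k\ge0.$$
\end{thm}

Since $\Ext^k_\F(V_1,V_2)\cong\Ext^k_\F(V_1\otimes V_2^*,\C)$, this applies to the extensions between any two irreducible modules. In particular their dimensions are independent of $q$.

\subsection{Some Applications}
In Section \ref{appl} we prove the following closed formula.

\begin{prop}\label{binomial}
Let $\bos,\bos'$ be sequences such that every term of $\bos'$ is a shift of a simple representation of $Q$. Set $m=\dim D(\bos)$ and $n=\dim D(\bos')$. If the graded space $D(\bos')$ has a differential whose cohomology is isomorphic to $D(\bos)$, then
$$\dim\Ext^k_\F(W(\bom_\bos),W(\bom_{\bos'}))=\binom{(m+n)/2}{k}.$$
Otherwise these groups vanish for all $k$.
\end{prop}

For $\mathfrak{sl}_2$ the hypothesis on $\bos'$ always holds, and $m$, $n$ are the degrees of $\bom_\bos$, $\bom_{\bos'}$. We also compute all the groups $\Ext^k_\F(\C,W(\bos))$ for the example of Grigorev and Mukhin which is discussed in \cite{BC25}.

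\section{Proof of Theorem \ref{orth}}\label{orthpf}
We work first with arbitrary modules over certain quotients of $\U$, and then return to $\F$.

\subsection{}\label{schur}
Let $\Lambda$ be a finite set of dominant weights which contains every dominant weight lying below one of its elements. Let $B=B_\Lambda$ be the quotient of $\U$ whose modules are the modules of type 1 with weights in the Weyl group orbits of the elements of $\Lambda$. Choose a maximal element $\lambda\in\Lambda$, let $e\in B$ be the projection onto the weight $\lambda$, and set
$$R=eBe,\qquad B'=B/BeB=B_{\Lambda\setminus\{\lambda\}}.$$
The module $Be$ is the global Weyl module of \cite{CP01}. The ring $R$ is generated by the $\phi^\pm_{i,n}e$, and it is the tensor product over $i\in I$ of the rings of symmetric Laurent polynomials in $\lambda(h_i)$ variables. Moreover $Be$ is finitely generated over $R$, and its fibres are the Weyl modules of highest weight $\lambda$ with arbitrary spectral parameters. These are tensor products of fundamental modules \cite{CM05}, so they all have the same dimension and the generic one is irreducible.

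Hence $Be$ is projective over $R$. The anti-automorphism of $\U$ which exchanges $x^+_{i,n}$ and $x^-_{i,n}$ and fixes $\phi^\pm_{i,n}$ shows that $eB$ is projective of the same rank.

\begin{lem}
For $B'$--modules $N,N'$ we have $\Ext^k_B(N,N')=\Ext^k_{B'}(N,N')$.
\end{lem}
\begin{proof}
Consider the composite $Be\otimes_ReB\to BeB\to\End_R(Be)$. It is a map between projective $R$--modules of equal rank. On a fibre where the Weyl module is irreducible, its image is a non-zero ideal of a matrix algebra, so it is bijective there. Since $R$ is a domain, the composite is injective. Therefore $BeB\cong Be\otimes_ReB$ is an idempotent ideal which is projective as a left module. It follows that $\Tor^B_k(B',B')=0$ for $k>0$, which gives the lemma.
\end{proof}

For an $R$--module $Z$ set $\nabla(Z)=\Hom_R(eB,Z)$. Adjunction gives, for every $B$--module $N$,
\begin{equation}\label{adj}
\Ext^k_B(Be\otimes_RZ,N)\cong\Ext^k_R(Z,eN),\qquad \Ext^k_B(N,\nabla(Z))\cong\Ext^k_R(eN,Z).
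\end{equation}
If $\bom$ has weight $\lambda$ and $\C_\bom$ is the corresponding one-dimensional $R$--module, then $Be\otimes_R\C_\bom=W(\bom)$. We also have $\nabla(\C_\bom)\cong W^\vee(\bom)$, because the adjunction map $W^\vee(\bom)\to\nabla(\C_\bom)$ is non-zero on the socle and the dimensions agree.

\subsection{}\label{fdext}
\begin{prop}
If $V,V'\in\F$ are $B$--modules, then $\Ext^k_\F(V,V')\cong\Ext^k_B(V,V')$.
\end{prop}
\begin{proof}
Let $\mathscr L_B$ be the category of $B$--modules which are unions of submodules belonging to $\F$. It has enough injectives, and its extension groups between finite-dimensional objects are the Yoneda groups formed with finite-dimensional objects. We claim that
\begin{equation}\label{acyclic}
\Ext^k_B(V,J)=0\quad\text{if $k>0$ and $J$ is injective in $\mathscr L_B$.}
\end{equation}
The claim implies that $\Ext^k_{\mathscr L_B}(V,V')=\Ext^k_B(V,V')$. The group $\Ext^k_\F(V,V')$ is the limit of these as $\Lambda$ grows, and by Lemma \ref{schur} they do not depend on $\Lambda$. So it suffices to prove the claim.

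Since $B$ is a finitely generated algebra, $V$ is finitely presented. Hence an extension of $V$ by $J$ lies in $\mathscr L_B$, which proves \eqref{acyclic} for $k=1$. For general $k$ we use induction on $|\Lambda|$, and we may assume that $V$ is simple.

The kernel $J'$ of the adjunction map $J\to\nabla(eJ)$ is the largest $B'$--submodule of $J$, so it is injective in $\mathscr L_{B'}$. By induction and Lemma \ref{schur}, we have $\Ext^k_B(L,J')=0$ whenever $k>0$ and $L\in\F$ is a $B'$--module. The cokernel of the adjunction map lies in $\mathscr L_{B'}$. If it had a simple submodule $L$, then $\Ext^1_B(L,J/J')$ would be non-zero, since $\Hom_B(L,\nabla(eJ))=0$. This is impossible, because $\Ext^1_B(L,J)=0=\Ext^2_B(L,J')$. Thus
$$0\to J'\to J\to\nabla(eJ)\to0$$
is exact, and \eqref{adj} gives \eqref{acyclic} when $eV=0$.

If $eV\ne0$, there is an exact sequence $0\to L\to W(\bom)\to V\to0$ with $eL=0$. The functor $N\mapsto eN$ has the exact left adjoint $Be\otimes_R-$. Hence $eJ$ is injective among the locally finite $R$--modules supported at points of $\mathcal P^+$, and so it is an injective $R$--module by the Artin--Rees lemma. By \eqref{adj} the claim holds for $W(\bom)$. We have proved it for $L$, so it holds for $V$ when $k\ge2$.
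\end{proof}

\subsection{Proof of Theorem \ref{orth}}
Let $\mu,\mu'$ be the weights of $\bom,\bom'$, and let $\Lambda$ consist of the dominant weights which are at most $\mu$ or at most $\mu'$. By Proposition \ref{fdext} we can compute over $B_\Lambda$. If $\mu'<\mu$, take $\lambda=\mu$; the first isomorphism in \eqref{adj} shows that all the groups in (i) vanish. Otherwise take $\lambda=\mu'$. The second isomorphism gives zero if $\mu\neq\mu'$, and $\Ext^k_R(\C_\bom,\C_{\bom'})$ if $\mu=\mu'$. Part (i) follows, since $R$ is regular of dimension $\deg\bom'$.

The composition factors of $W(\bom)$ and of $W^\vee(\bom)$ are $V(\bom)$, once, and modules of smaller highest weight. So long exact sequences reduce (ii) to the case $V=W(\bom)$, $V'=W^\vee(\bom')$. By (i), both sides of the formula are then $1$ if $\bom=\bom'=\mathbf 1$, and $0$ otherwise.\qed

\section{Quiver varieties and varieties of complexes}\label{geom}
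We recall what we need from \cite{Na01a} and \cite{KS16}, and then specialize to $E(D)$.

\subsection{}\label{nak}
Let $D$ be a finite-dimensional $\widehat I$--graded space and $G$ its group of graded automorphisms. The graded quiver varieties with framing $D$ give a $G$--equivariant projective morphism $\pi:\M\to\M_0$, defined over $\mathbb Q$, where $\M=\M(D)$ is smooth and $\M_0$ is affine. The variety $\M_0$ is a finite union of smooth $G$--stable strata, labelled by distinct elements of $\mathcal P^+$, and its origin is a stratum. Set
$$\cL=\pi_*\C_\M,\qquad A=\Ext^\bullet_G(\cL,\cL)^\op\cong H^G_\bullet(\M\times_{\M_0}\M),$$
where the last space is an algebra under convolution \cite[\S8.6]{CG97}. The algebra $A$ is finite over the central subalgebra $H_G^\bullet({\rm pt})$, whose augmentation ideal we call $\mathfrak m$. For a closed subvariety $Y\subset\M_0$ with dualizing complex $\mathbb D_Y$ we have a left $A$--module
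$$N(Y)=\Ext^\bullet(\cL,\mathbb D_Y)=H_{-\bullet}(\pi^{-1}Y).$$

Let $\mathscr N$ be the category of finite-dimensional $A$--modules which are killed by a power of $\mathfrak m$. Nakajima's construction, followed by localization and the Riemann--Roch map, gives a homomorphism from $\U$ to the $\mathfrak m$--adic completion of $A$ (see also \cite{Fu17,FH24}). It yields an exact functor $\mathscr N\to\F$. The following facts are in \cite[\S\S3.3, 7, 9, 13, 14]{Na01a} and \cite[\S3]{Na01b}. We call a graded space \emph{pure} if its part of degree $n$ has weight $n$, where $H_j$ is placed in degree $-j$.

\begin{enumerate}
\item[(N1)] If $x$ lies in the stratum labelled by $\bom$, then $N(x)$ is pure and concentrated in even degrees, and $N(x)\cong W(\bom)$ as a $\U$--module. Its highest weight space is spanned by the class of an isolated point of $\pi^{-1}(x)$.
\item[(N2)] The cohomology sheaves of $\cL$ are constant on the strata. The complex $\cL$ is a sum of shifts of the intersection complexes of the strata with constant coefficients, and each of these occurs. The simple objects of $\mathscr N$ are the heads of the modules $N(x)$, and they remain simple over $\U$.
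\item[(N3)] The element $x^\pm_{i,n}$ acts by a Hecke correspondence, or its transpose, with kernel the $n$-th power of the tautological line bundle times an invertible tautological class. The generating series of the $\phi^\pm_{i,n}$ acts by a multiplicative characteristic class of a tautological complex.
\item[(N4)] If $D=D_1\oplus\cdots\oplus D_r$ and $T=(\C^\times)^r$ scales the summands, then $\M^T=\prod_a\M(D_a)$. There the tautological complex is the direct sum of those of the factors, and $T$ scales the summands. A cocharacter of $T$ with distinct exponents has the same fixed points as $T$.
\end{enumerate}

\subsection{}\label{ks}
Identify $\widehat I$ with the set of indecomposable objects of $\D$. The next statements are \cite[Theorems 2.4 and 2.7, and \S4]{KS16}; see also \cite{Fu19}. Reversing the direction in which $p$ increases amounts to transposing all matrices and applying linear duality to $\D$, so they hold with our conventions.

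\begin{enumerate}
\item[(K1)] The variety $\M_0$ is the variety of representations on $D$ of a quiver with relations. The quiver has vertex set $\widehat I$, and from $M$ to $M'$ there are $\dim\Ext^1_\D(M,M')$ arrows and $\dim\Ext^2_\D(M,M')$ minimal relations.
\item[(K2)] There is a linear $\delta$--functor $\Phi$ from the finite-dimensional representations of this quiver with relations to $\D$, which takes the simple representation at $M$ to $M$. A point $x$ lies in the stratum labelled by $\bom_{M_1}\cdots\bom_{M_r}$ if and only if $\Phi(x)\cong M_1\oplus\cdots\oplus M_r$.
\end{enumerate}

\subsection{}\label{complexes}
From now on $D=\bigoplus D_i^k$ is as in Section \ref{defx}. We make it $\widehat I$--graded by placing $D_i^k$ at the vertex $S_i[-k]$.

\begin{prop}
There is a $G$--equivariant isomorphism $\M_0\cong E(D)$ under which $\Phi(x)\cong x$ in $\D$. In particular the strata are the quasi-isomorphism classes of complexes.
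\end{prop}
\begin{proof}
Write $(i;k)$ for the vertex $S_i[-k]$. By (K1), the arrows between these vertices are $d:(i;k)\to(i;k+1)$ and $y_\alpha:(i;k)\to(j;k)$ for $\alpha:i\to j$. There is one relation from $(i;k)$ to $(i;k+2)$, one from $(i;k)$ to $(j;k+1)$ for each $\alpha:i\to j$, and no others. On representations supported at these vertices, the first is a multiple of $d^2$ and the second is a combination of $dy_\alpha$ and $y_\alpha d$.

Each of these three paths has a non-zero coefficient. If not, there would be a uniserial representation of length three supported on the path. Its two subquotients of length two do not lie in the zero stratum, so by (K2) their connecting morphisms in $\D$ are non-zero. A connecting morphism belonging to an arrow $d$ is a non-zero endomorphism of a shifted simple representation, hence invertible. So the composite of the two connecting morphisms is non-zero. But for a three-step filtration and a $\delta$--functor this composite vanishes, a contradiction. After rescaling the $y_\alpha$, the relations become $d^2=0$ and $dy_\alpha=y_\alpha d$.

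We have just seen that $\Phi$ kills the two-term complex given by the identity of $S_i$. Every acyclic complex is an iterated extension of such complexes, so $\Phi$ kills it. By the mapping cylinder construction, $\Phi$ takes quasi-isomorphisms to isomorphisms. Since the path algebra is hereditary, every complex is isomorphic in $\D$ to its cohomology. It remains to treat complexes concentrated in one degree.

On these, $\Phi$ is an exact endofunctor of the category of representations of $Q$. It fixes the simple objects and is bijective on $\Ext^1$ between them. As $\Ext^2$ vanishes, the five lemma shows that it is fully faithful. So it preserves indecomposability and dimension vectors, and Gabriel's theorem completes the proof.
\end{proof}

Let $\jmath:E^\circ\hookrightarrow E(D)$ be the open set of acyclic complexes, which may be empty. It is the stratum labelled by $\mathbf 1$, and by (N1) the fibres of $\pi$ over it are points. We obtain a right $A$--module
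$$\Delta=\Ext^\bullet_G(\jmath_!\C,\cL)=H^\bullet_G(E^\circ).$$

\subsection{}\label{pure}
The next lemma is the reason for our choice of framing.

\begin{lem}
The equivariant cohomology of every stratum of $E(D)$ is pure. Consequently $\Delta$ and $A$ are pure.
\end{lem}
\begin{proof}
Let $\Sigma$ be a stratum. Send $(d,y)\in\Sigma$ to the pair consisting of $d$ and the maps induced by the $y_\alpha$ on the cohomology of $d$. The ranks of $d$ and the isomorphism class of the cohomology are constant on $\Sigma$, so these pairs form a single orbit $G/H$. Every map between the cohomologies of two complexes of vector spaces is induced by a chain map, and the chain maps inducing it form an affine space. Hence $\Sigma\to G/H$ is an affine bundle and $H_G^\bullet(\Sigma)=H^\bullet_H({\rm pt})$. This is pure for every linear algebraic group $H$.

By (N1) and (N2), the equivariant homology of the part of $\M\times_{\M_0}\M$ over $\Sigma$ is computed by a Leray spectral sequence from the pure space $H^G_\bullet(\Sigma)\otimes N(x)\otimes N(x)$, where $x\in\Sigma$. So it is pure. The long exact sequences of the stratification now show that $A$ is pure.
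\end{proof}

\section{A geometric realization of mixed Weyl modules}\label{tensorpf}
Fix $\bos=(M_1,\dots,M_r)$ and take $D=D(\bos)$.

\subsection{}\label{tensor}
The rest of this section proves the following statement.

\begin{prop}
The space $N(Y(\bos))$ is pure, and $N(Y(\bos))\cong W(\bos^\op)$ as a $\U$--module.
\end{prop}

We deform both modules over a power series ring and compare the deformations in codimension one. Let $T=(\C^\times)^r$ scale the summands $D_a$, and let $O=\C[[z_1,\dots,z_r]]$ be the completion of $H_T^\bullet({\rm pt})$, with fraction field $K$. Define $\U\otimes O$--modules
$$\widehat N(\bos)=H^T_\bullet(\pi^{-1}Y(\bos))\otimes_{H_T^\bullet({\rm pt})}O,\qquad \widehat W(\bos)=V(M_r)\otimes\cdots\otimes V(M_1)\otimes O,$$
where the spectral parameter of $V(M_a)$ is multiplied by $e^{z_a}$. We use the same notation for the reorderings of $\bos$, keeping $D_a$ and $z_a$ attached to $M_a$.

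\subsection{}
Let $x=M_1\oplus\cdots\oplus M_r\in E(D)$ and let $\rho(t)\in T$ act on $D_a$ by $t^{-a}$. Then $Y(\bos)$ is the set of points which $\rho(t)$ contracts to $x$ as $t\to0$. Since $\pi$ is projective and $\M$ is smooth, the Bia{\l}ynicki-Birula decomposition filters $\pi^{-1}Y(\bos)$ by closed subsets whose successive differences are affine bundles over the components of
$$\pi^{-1}(x)^T=\pi^{-1}(M_1)\times\cdots\times\pi^{-1}(M_r).$$
By (N1), the space $N(Y(\bos))$ is therefore pure and even, of dimension $\dim W(\bos)$. Hence $\widehat N(\bos)$ is free over $O$, and its reduction modulo the maximal ideal is $N(Y(\bos))$.

By (N1), (N3) and (N4), the highest weight space of $\widehat N(\bos)$ has rank one and has the same $\ell$--weight as that of $\widehat W(\bos)$; we choose the common sign of the $z_a$ so that this holds.

\subsection{The two extreme orders}\label{extreme}
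Let $\bos^+$ be a reordering of $\bos$ along which $p$ is non-decreasing, and set $\bos^-=(\bos^+)^\op$. Call a module \emph{cyclic} if it is generated by its highest weight space, and \emph{cocyclic} if its linear dual is cyclic as a right module. By \eqref{weyl}, the reduction of $\widehat W(\bos^+)$ is cyclic and that of $\widehat W(\bos^-)$ is cocyclic.

\begin{lem}
The $\U$--module $N(Y(\bos^+))$ is cyclic and $N(Y(\bos^-))$ is cocyclic.
\end{lem}
\begin{proof}
Between two complexes which are each concentrated in one degree, $\Ext^1$ in the category of complexes equals $\Ext^1_\D$. So \eqref{happel} shows that all the extensions parametrized by $Y(\bos^+)$ split. Thus $Y(\bos^+)$ is the orbit of $x$ under the unipotent block triangular group, and it is an affine space inside a stratum. By (N2) we get $N(Y(\bos^+))\cong N(x)$, which is cyclic by (N1).

Next apply Braden's theorem \cite{Br03} to $\rho$ and the Verdier dual $\cL^\vee$ of $\cL$. It identifies the $!$--restriction to the attracting set followed by $*$--pushforward to $E(D)^T$ with the $*$--restriction to the repelling set followed by $!$--pushforward. Here we take $\rho$ for the order $\bos^-$. The $M_a$ are rigid, so the orbit of $x$ under the centralizer of $T$ is open in the vector space $E(D)^T$. The stalk and costalk at $x$ therefore agree up to a shift. We obtain, up to shifts,
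$$N(Y(\bos^-))\cong H^\bullet_c(Y(\bos^+),\cL^\vee)\cong H^\bullet(\cL^\vee_x).$$
These isomorphisms are natural in $\cL$, hence $A$--linear. The last module is the dual of $H_\bullet(\pi^{-1}x)$ with its right convolution action.

It remains to see that this right module is cyclic. By (N3), the right action of $x^+_{i,n}$ and the left action of $x^-_{i,n}$ are given by the same correspondence, with kernels which differ by an invertible tautological class. On the correspondence, the tautological bundles of the target differ from those of the source by the tautological line bundle. So multiplying the kernels by a tautological class does not enlarge the sum over $n$ of the images of these operators, and multiplying by an invertible one does not change it. For the left action these images span all the weight spaces below the highest one, by (N1). Hence they do so for the right action.
\end{proof}

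\subsection{Proof of Proposition \ref{tensor}}\label{lattice}
The normalized $R$--matrix which exchanges adjacent factors $V(M_a)$ and $V(M_b)$ is an invertible matrix of rational functions of $e^{z_a-z_b}$ (see \cite{Fu19}). It is therefore an isomorphism once $z_a-z_b$ is inverted. So the module $\mathbb V=\widehat W(\bos)\otimes_OK$ does not depend on the order. By Nakayama's lemma it is both cyclic and cocyclic, hence irreducible.

The module $\widehat N(\bos)\otimes_OK$ has the same dimension and the same $\ell$--highest weight, so it is isomorphic to $\mathbb V$. Fix a highest weight vector $v\in\mathbb V$. For every order, we embed $\widehat W$ and $\widehat N$ in $\mathbb V$ so that the highest weight space becomes $Ov$. This determines their images. Since $\mathbb V$ has only scalar endomorphisms, two such lattices are equal at a prime of $O$ as soon as they are isomorphic there.

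By Lemma \ref{extreme} and Nakayama's lemma, both $\widehat N(\bos^+)$ and $\widehat W(\bos^+)$ equal $(\U\otimes O)v$. The same argument, applied to the dual lattices, gives $\widehat N(\bos^-)=\widehat W(\bos^-)$.

Now let $\mathfrak p$ be a prime of height one in $O$. It contains $z_a-z_b$ for at most one pair $\{a,b\}$. Choose the sign so that $M_a$ and $M_b$ occur in the same relative order in $\bos$ and in $\bos^\pm$; if there is no such pair, choose either sign. We can pass from $\bos$ to $\bos^\pm$ by exchanging adjacent pairs other than $\{a,b\}$, so $\widehat W(\bos)_{\mathfrak p}=\widehat W(\bos^\pm)_{\mathfrak p}$.

On the other hand, $Y(\bos)$ and $Y(\bos^\pm)$ contain the same closed subset $Y'$ of complexes whose off-diagonal blocks vanish, except possibly the block for $\{a,b\}$. The complements of $Y'$ are covered by open sets on which an entry of some other block is non-zero. Such an entry has a $T$--weight $z_{a'}-z_{b'}$ which is a unit at $\mathfrak p$. By the localization theorem, $\widehat N(\bos)_{\mathfrak p}$ and $\widehat N(\bos^\pm)_{\mathfrak p}$ are both isomorphic to the localization of $H^T_\bullet(\pi^{-1}Y')$. Therefore
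$$\widehat N(\bos)_{\mathfrak p}=\widehat N(\bos^\pm)_{\mathfrak p}=\widehat W(\bos^\pm)_{\mathfrak p}=\widehat W(\bos)_{\mathfrak p}.$$
A free $O$--module is the intersection of its localizations at the primes of height one. Hence $\widehat N(\bos)=\widehat W(\bos)$, and we conclude by reducing modulo the maximal ideal.\qed

\section{Proofs of Theorem \ref{main} and Theorem \ref{simple}}
We compute $\Tor^A(\Delta,-)$ in two ways, first geometrically and then in terms of $\F$.

\subsection{}\label{tor}
\begin{prop}
Let $Y\subset E(D)$ be a closed subvariety, defined over $\mathbb Q$, such that $N(Y)$ is pure. Then
$$\Tor_k^A(\Delta,N(Y))\cong\bigoplus_j\gr_{k-j}H_j(Y\cap E^\circ).$$
\end{prop}
\begin{proof}
We construct triangles
$$P_m\to\cL_m\to P_{m+1}\to P_m[1],\qquad m\ge0,$$
in the equivariant derived category, starting from $P_0=\jmath_!\C$. Here $\cL_m$ is a finite sum of shifts of $\cL$, chosen so that $\Ext_G^\bullet(\cL_m,\cL)\to\Ext_G^\bullet(P_m,\cL)$ is onto. This is possible because the target is finitely generated over $H^\bullet_G({\rm pt})$. The modules $\Ext_G^\bullet(\cL_m,\cL)$ then form a free resolution of $\Delta$.

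Forget the equivariance and apply $\Ext^\bullet(-,\mathbb D_Y)$. We have
$$\Ext^\bullet(\cL_m,\mathbb D_Y)=\Ext_G^\bullet(\cL_m,\cL)\otimes_AN(Y),\qquad \Ext^\bullet(P_0,\mathbb D_Y)=H_{-\bullet}(Y\cap E^\circ).$$
So the resulting exact couple gives a spectral sequence
\begin{equation}\label{ss}
E^2_{k,n}=\Tor_k^A(\Delta,N(Y))^n\ \Longrightarrow\ H_{k-n}(Y\cap E^\circ),\qquad d^s:E^s_{k,n}\to E^s_{k-s,\,n-s+1},
\end{equation}
where $n$ is the internal degree.

We check that it converges. By (N2) and induction on the strata, $P_0$ is obtained from shifts of summands of $\cL$ by finitely many cones, and hence so is each $P_m$. The maps $P_{m+1}\to P_m[1]$ induce zero on $\Ext_G^\bullet(-,\cL)$. So a sufficiently long composite of them induces zero on $\Ext_G^\bullet(-,P_m)$. Thus $P_{m+s}\to P_m[s]$ is zero for large $s$, which gives convergence.

Any two systems of triangles as above are related by a morphism which induces a comparison of free resolutions. So, from $E^2$ on, the spectral sequence depends functorially on $P_0$, $\cL$ and $\mathbb D_Y$. These are defined over $\mathbb Q$. Identifying $\C$ with $\overline{\mathbb Q}_\ell$ and using \'etale sheaves, we see that the Galois group of $\mathbb Q$ acts on \eqref{ss}.

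Take a geometric Frobenius element at a large prime $p$. The part of weight $n$ of a (co)homology group is the part on which its eigenvalues have absolute value $p^{n/2}$ \cite{De75}. One prime serves for all degrees of $A$ and $\Delta$, since these are finitely generated over $H^\bullet_G({\rm pt})$. By Lemma \ref{pure} and the hypothesis, $A$, $\Delta$ and $N(Y)$ are pure. The bar complex now shows that $E^2_{k,n}$ has weight $n$. For $s\ge2$ the differential $d^s$ changes $n$, so it vanishes. Hence $E^2_{k,n}\cong\gr_nH_{k-n}(Y\cap E^\circ)$, as required.
\end{proof}

\subsection{}\label{compare}
For $N\in\mathscr N$ set $\mathcal T^k(N)=\Hom_\C(\Tor^A_k(\Delta,N),\C)$.

\begin{prop}
There are natural isomorphisms $\mathcal T^k(N)\cong\Ext^k_\F(N,\C)$ for $N\in\mathscr N$ and $k\geq 0$.
\end{prop}
\begin{proof}
Both sides are contravariant $\delta$--functors on $\mathscr N$. We first show that $\mathcal T^\bullet$ is universal. Let $F_\bullet$ be a resolution of $\Delta$ by finitely generated free modules. By the Artin--Rees lemma, given $k>0$ and $n$, the map $H_k(F_\bullet/\mathfrak m^{n'}F_\bullet)\to H_k(F_\bullet/\mathfrak m^nF_\bullet)$ is zero for large $n'$. Every $N\in\mathscr N$ is a quotient of some $(A/\mathfrak m^nA)^{\oplus t}$. The surjection $(A/\mathfrak m^{n'}A)^{\oplus t}\to N$ then induces zero on $\mathcal T^k$. So $\mathcal T^k$ is effaceable for $k>0$, and $\mathcal T^\bullet$ is universal.

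The completion of $\Delta$ is a right $\U$--module concentrated in weight zero, because the fibres over $E^\circ$ give the trivial module. Hence the $x^\pm_{i,n}$ act on it by zero, and $\U$ acts through the counit. It follows that $f\mapsto f(1\otimes-)$ is a natural map $\mathcal T^0(N)\to\Hom_{\U}(N,\C)$. By universality it extends to a morphism of $\delta$--functors
$$\theta:\mathcal T^\bullet\to\Ext^\bullet_\F(-,\C).$$

Let $x$ be a rational point of the stratum labelled by $\bom$, so that $N(x)\cong W(\bom)$. If $\bom\ne\mathbf 1$, then both functors vanish on $N(x)$, by Proposition \ref{tor} and Theorem \ref{orth}(i). If $\bom=\mathbf 1$, then both are one-dimensional and concentrated in degree zero. In that case the isomorphism $\Delta\otimes_AN(x)\to H_0(x)$ takes $1\otimes[\pi^{-1}x]$ to $[x]$, so $\theta$ is non-zero. Thus $\theta$ is an isomorphism on every $N(x)$.

By (N2), a simple object of $\mathscr N$ is the quotient of some $N(x)$ by a submodule whose composition factors have smaller highest weight. Induction and the five lemma show that $\theta$ is an isomorphism on the simple objects, and hence on all of $\mathscr N$.
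\end{proof}

\subsection{Proof of Theorem \ref{main}}
We have $Y(\bos)\cap E^\circ=X(\bos)$, and $\gr_{k-j}H_j$ is dual to $\gr_{j-k}H^j_c$. So Propositions \ref{tensor}, \ref{tor} and \ref{compare} give
$$\Ext^k_\F(W(\bos^\op),\C)\cong\bigoplus_j\gr_{j-k}H_c^j(X(\bos)).$$
Taking duals and using \eqref{happel}, the left side becomes $\Ext^k_\F(\C,V(M_1[-1])\otimes\cdots\otimes V(M_r[-1]))$. Shifting all the terms of $\bos$ does not change $X(\bos)$. Hence, for every sequence $\bos$,
$$\Ext^k_\F(\C,W(\bos))\cong\bigoplus_j\gr_{j-k}H_c^j(X(\bos)).$$
Finally, the functors $W(\bos)\otimes-$ and $W(\bos^*)\otimes-$ are exact and adjoint. Therefore $\Ext^k_\F(W(\bos),W(\bos'))\cong\Ext^k_\F(\C,W(\bos^*\vee\bos'))$, and the theorem follows.\qed

\subsection{Proof of Theorem \ref{simple}}
Choose reorderings $\bos_1,\bos_2$ of $\bos$ such that
$$W(\bos_1^\op)=W(\bom_1)\otimes\cdots\otimes W(\bom_n),\qquad W(\bos_2^\op)=W^\vee(\bom_1)\otimes\cdots\otimes W^\vee(\bom_n),$$
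with $\bos_2$ obtained from $\bos_1$ by reversing each of the $n$ blocks. In the notation of Section \ref{lattice}, the lattice deforming $W(\bom_t)$ is generated by its highest weight vector, so it is contained in the lattice deforming $W^\vee(\bom_t)$. The reduction of this inclusion is non-zero on the highest weight space and has image $V(\bom_t)$. Taking tensor products, we get an inclusion $\widehat N(\bos_1)\subset\widehat N(\bos_2)$ whose reduction $N(Y(\bos_1))\to N(Y(\bos_2))$ has image $V$.

Over $K$, the localization theorem identifies both $\widehat N(\bos_1)$ and $\widehat N(\bos_2)$ with the localization of $H^T_\bullet(\pi^{-1}x)$, where $x=\bigoplus_aM_a$. Since $\mathbb V$ has only scalar endomorphisms, our inclusion is this identification, rescaled to match the highest weight spaces. So it is $A$--linear and, up to a unit of $O$, independent of $q$. Hence $V$ comes from an object of $\mathscr N$ which does not depend on $q$, and Proposition \ref{compare} applies.\qed

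\section{Applications}\label{appl}
We evaluate the formula of Theorem \ref{main} in two cases and end with a remark on the other types.

\subsection{Proof of Proposition \ref{binomial}}
Order $\bos$ and $\bos'$ so that $p$ is non-increasing. Then $W(\bos)$ and $W(\bos')$ are the two Weyl modules. Put $D'=D(\bos')$ and $X=X(\bos^*\vee\bos')$. By \eqref{happel} we have $Y(\bos')=E(D')$. As in Lemma \ref{extreme}, the points of $Y(\bos^*)$ have zero differential, so $Y(\bos^*)$ is an affine linear space of maps $y_\alpha$.

The differential of a point of $X$ is thus a pair $(d,f)$, where $d$ is a differential on $D'$ and $f:(D',d)\to D(\bos)$ is a quasi-isomorphism of complexes of $I$--graded spaces. If there is no such pair, then $X$ is empty and all the groups vanish.

Otherwise these pairs form one orbit $G'/H$ of the group $G'$ of graded automorphisms of $D'$. A Levi factor of $H$ is $\prod_{i,k}GL(C_i^k)$, where $C_i^k=d(D_i'^{\,k-1})$, and it has rank $(n-m)/2$. Given $(d,f)$, the conditions on the $y_\alpha$ are affine linear. They can be satisfied, because $D'$ is the sum of $D(\bos)$ and a contractible complex. So $X$ is an affine bundle over $G'/H$.

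As a representation of the Levi factor, $D_i'^{\,k}$ is the sum of $C_i^k$, $C_i^{k+1}$ and a trivial representation. By induction on $k$, the map $H^\bullet_{G'}({\rm pt})\to H^\bullet_H({\rm pt})$ is onto. It is a surjection of graded polynomial rings in $n$ and $(n-m)/2$ variables. The Eilenberg--Moore spectral sequence then shows that $H^\bullet(G'/H)$ is an exterior algebra on $(m+n)/2$ generators, each of some degree $2t-1$ and weight $2t$. Therefore
$$\sum_j\dim\gr_{j+k}H^j(X)=\binom{(m+n)/2}{k}.$$
Since $X$ is smooth, the proposition follows from Poincar\'e duality and Theorem \ref{main}.\qed

\subsection{The example of Grigorev and Mukhin}
Let $M=S_i$ and
$$\bos=(M,\,M[-1],\,M,\,M[1],\,M,\,M[1]).$$
Every fundamental module is of the form $V(S_i)$ for a suitable choice of $Q$ and of the bijection with $\widehat I$. In type $A$ it is observed in \cite{BC25}, following \cite{GM25}, that $W(\bos)$ contains two copies of the trivial module. We show that in all simply laced types
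$$\sum_k\dim\Ext^k_\F(\C,W(\bos))\,t^k=2+5t+4t^2+t^3.$$

Let $e_a$ span $D_a$. To $d\in X(\bos)$ attach the line $L$ spanned by $de_4$ and the plane $P=\ker d$ in $U=\langle e_1,e_3,e_5\rangle$. They satisfy $L\subset P\cap\langle e_1,e_3\rangle$ and $e_1\in P$. Such pairs form two projective lines meeting at a point, with cohomology ring $\C[u,w]/(u,w)^2$. The variety $X(\bos)$ is a bundle of affine lines over the $(\C^\times)^3$--bundle associated with $L$, $P/L$ and $U/P$, and the Chern classes of these line bundles span $H^2$.

The Leray spectral sequence degenerates after one differential, by weights. It identifies $\bigoplus_j\gr_{j-k}H^j_c(X(\bos))$ with the Koszul homology in degree $3-k$ of $\C[u,w]/(u,w)^2$ with respect to $(u,w,0)$. In degrees $0,1,2,3$ this homology has dimensions $1,4,5,2$, which proves the formula.

\begin{rem}
The corollary of Theorem \ref{main} is false in type $C_2$. The $T$--system \cite{He06} gives two Weyl modules of length two, of dimensions $16$ and $25$. The first has a five-dimensional fundamental module $V$ as socle and a Kirillov--Reshetikhin module $V'$ of dimension $11$ as head. The second, say $W$, has socle $V'$ and a head of dimension $14$. The dual Weyl module of dimension $16$ shows that $\Ext^1(V,V')\ne0$, and this group embeds in $\Ext^1(V,W)$. However, $\Hom(V,W)=0$. So a formula for the non-simply laced types must take a different shape.
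\end{rem}

\end{document}
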